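\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,esint,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\title{Commutator estimates with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all exponents and all pairs of weights for which the Kenig--Ponce--Vega commutator estimate holds in weighted Lebesgue spaces. The result also covers Li's higher order estimate, for all noninteger orders of the two factors.

Nothing is assumed on the weights beforehand. The bilinear Muckenhoupt condition is necessary but not sufficient: it must be supplemented by three growth conditions, one for each factor and one for the product.
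\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $D^s=(-\Delta)^{s/2}$ on $\R^n$. The estimate of Kenig, Ponce and Vega \cite{KPV} measures how far $D^s$ is from being a derivation:
\begin{equation}\label{eq:KPV}
\|D^s(uv)-uD^sv-vD^su\|_{L^r}\lesssim\|D^{s_1}u\|_{L^{p_1}}\|D^{s_2}v\|_{L^{p_2}},
\qquad s=s_1+s_2,\quad \frac1r=\frac1{p_1}+\frac1{p_2},
\end{equation}
for $s,s_j\in(0,1)$ and $r,p_j\in(1,\infty)$. Li \cite{Li} extended it to all orders, to $1<p_j<\infty$ and to $r>n/(n+s)$, replacing the left side by
\begin{equation*}
C_s(u,v)=D^s(uv)-\sum_{|\alpha|\le s_1}\frac{\partial^\alpha u\,D^{s,\alpha}v}{\alpha!}
-\sum_{|\beta|\le s_2}\frac{\partial^\beta v\,D^{s,\beta}u}{\beta!}.
\end{equation*}
Here $D^{s,\alpha}$ has symbol $i^{-|\alpha|}\partial^\alpha|\xi|^s$. For $s_1,s_2<1$ this is the commutator in \eqref{eq:KPV}.

Much of the weighted theory concerns the related inequalities of Kato and Ponce \cite{KP}. They were studied for Muckenhoupt weights in \cite{CN}, in weighted Hardy and Triebel--Lizorkin spaces in \cite{NT}, for polynomial weights in \cite{OW}, and for the multiple weights of \cite{LOPTT} in \cite{Do}. For \eqref{eq:KPV} itself the closest earlier result is due to D'Ancona \cite{DA}. For $s_j\in(0,1)$ he proved \eqref{eq:KPV} in the spaces $L^r(w_1^{r/p_1}w_2^{r/p_2})$ and $L^{p_j}(w_j)$, provided that
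\begin{equation}\label{eq:DA}
w_j\in A_{t_j},\qquad t_j=p_j\min\Bigl\{1,\frac12+\frac{s_j}n\Bigr\}>1 .
\end{equation}
He wrote the commutator as a Dirichlet form and bounded it by a product of two square functions. He also suggested that a direct study of the form should give more.

We carry out this study and obtain a necessary and sufficient condition. Throughout,
\begin{equation}\label{eq:orders}
s_j=m_j+\theta_j,\qquad m_j\in\{0,1,2,\dots\},\quad 0<\theta_j<1,\qquad s=s_1+s_2\notin2\mathbb Z .
\end{equation}
(If $s$ is even and the $s_j$ are not integers, $C_s$ vanishes identically.) Let $\delta_xu(z)$ be $u(x+z)$ minus its Taylor polynomial of degree $m_1$ at $z=0$. Define $\delta_xv$ in the same way with degree $m_2$, and put
\begin{equation*}
T(u,v)(x)=\int\frac{\delta_xu(z)\,\delta_xv(z)}{|z|^{n+s}}\,dz,
\qquad
T^+(u,v)(x)=\int\frac{|\delta_xu(z)\,\delta_xv(z)|}{|z|^{n+s}}\,dz .
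\end{equation*}
On Schwartz functions $T$ is a nonzero multiple of $C_s$ (Lemma \ref{lem:rep}).

Let $\Phi_j=c_j|x|^{s_j-n}$ be the fundamental solution of $D^{s_j}$. We denote by $X_j$ the class of $u\in C^{m_j}$ such that $\nabla^{m_j}u=(\nabla^{m_j}\Phi_j)*f$ for some $f\in L^1\cap L^\infty$, and we write $f=D^{s_j}u$. This class contains $\mathscr S(\R^n)$ and the potentials $\Phi_j*f$ of all bounded, compactly supported $f$.

A \emph{weight} is any measurable function with values in $(0,\infty)$. Weights will act as multipliers, so that $w_j=\omega_j^{p_j}$ in the notation of \eqref{eq:DA}. A cube $Q$ has side $\ell_Q$ and center $c_Q$, and $\cD_k(Q)$ is its partition into $2^{kn}$ equal cubes. We set $q'=\infty$ when $q\le1$. For $0<q<\infty$ and a weight $\rho\in L^q_{loc}$, let $\kappa_q(\rho)$ be the infimum of the $\kappa\ge0$ such that
\begin{equation}\label{eq:index}
\Bigl\|\Bigl(\frac{|P|}{\|\rho\|_{L^q(P)}}\Bigr)_{P\in\cD_k(Q)}\Bigr\|_{\ell^{q'}}
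\le C_\kappa\,2^{k\kappa}\frac{|Q|}{\|\rho\|_{L^q(Q)}}
\qquad\text{for all $Q$ and all $k\ge0$.}
\end{equation}
For $q>1$ this index measures the growth of the $A_q$ characteristic of $\rho^q$ on $Q$, when $\rho^q$ is averaged at scale $2^{-k}\ell_Q$. For $q\le1$, \eqref{eq:index} says that $\rho^q$ has doubling order $q(n+\kappa)$, a notion familiar from weighted Hardy spaces \cite{ST}. Finally, let
\begin{equation*}
a_1=\min\{\theta_2,1-\theta_1\},\qquad a_2=\min\{\theta_1,1-\theta_2\}.
\end{equation*}

\begin{theorem}\label{thm:main}
Let $n\ge1$, assume \eqref{eq:orders}, and let $0<p_1,p_2\le\infty$ and $\frac1r=\frac1{p_1}+\frac1{p_2}$. Let $\omega_1,\omega_2$ be any weights and $\omega=\omega_1\omega_2$. The estimate
\begin{equation}\label{eq:main}
\|\omega\,T(u,v)\|_{L^r}\lesssim\|\omega_1D^{s_1}u\|_{L^{p_1}}\|\omega_2D^{s_2}v\|_{L^{p_2}},
\qquad u\in X_1,\ v\in X_2,
\end{equation}
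holds if and only if $p_1,p_2>1$, $r<\infty$,
\begin{equation}\label{eq:A}
\sup_Q\ |Q|^{-2}\|\omega\|_{L^r(Q)}\|\omega_1^{-1}\|_{L^{p_1'}(Q)}\|\omega_2^{-1}\|_{L^{p_2'}(Q)}<\infty,
\end{equation}
and
\begin{equation}\label{eq:K}
\kappa_r(\omega)<s,\qquad \kappa_{p_1'}(\omega_1^{-1})<a_1,\qquad \kappa_{p_2'}(\omega_2^{-1})<a_2 .
\end{equation}
In that case \eqref{eq:main} also holds with $T^+$ in place of $T$.
\end{theorem}

Some comments are in order.

\begin{itemize}[leftmargin=*]
\item Condition \eqref{eq:A} is the class $A_{\vec p}$ of \cite{LOPTT}, the natural one for bilinear Calder\'on--Zygmund operators. It does not imply \eqref{eq:main} for any choice of the parameters, as power weights show. For $\omega_j=|x|^{\gamma_j}$ and $p_j>1$, the estimate holds exactly when
\begin{equation}\label{eq:power}
\frac n{n+s}<r<\infty,\qquad
-\frac n{p_j}-a_j<\gamma_j<\frac n{p_j'},\qquad
-\frac nr<\gamma_1+\gamma_2<n+s-\frac nr ,
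\end{equation}
while \eqref{eq:A} requires only $\gamma_j<n/p_j'$ and $\gamma_1+\gamma_2>-n/r$. Note that \eqref{eq:power} allows one of the $\omega_j^{p_j}$ to be not locally integrable.

\item The theorem contains the weighted estimates of \cite{DA} (Remark \ref{rem:examples}). If $\omega_j^{p_j}\in A_{p_j}$, the last two indices in \eqref{eq:K} vanish, so the thresholds $a_1,a_2$ are visible only beyond these classes. The first condition in \eqref{eq:K} follows from \eqref{eq:A} when $s\ge n$. Without weights it is the known restriction $r>n/(n+s)$ of \cite{GO,Li}.

\item The conditions are of course sufficient for Schwartz functions $u,v$. Schwartz functions are also enough to prove their necessity if $p_j<\infty$ and $(1+|x|)^{-n}\omega_j\in L^{p_j}$. For general weights a larger class is needed, since the inequality on $\mathscr S$ may be vacuous (Remark \ref{rem:schwartz}).

\item We do not treat integer orders $s_j$, nor the Hardy norms that \cite{DA} uses when $p_j\le1$.
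\end{itemize}

The same arguments give the weak type estimates.

\begin{theorem}\label{thm:weak}
In the setting of Theorem \ref{thm:main}, let $p_1,p_2>1$ and $r<\infty$, and replace the left side of \eqref{eq:main} by $\|T(u,v)\|_{L^{r,\infty}(\omega^rdx)}$. Consider the condition
\begin{equation}\label{eq:W}
\begin{cases}
\kappa_r(\omega)<s&\text{if }r>1,\\
\|\omega\|_{L^r(Q)}\lesssim2^{k(n+s)}\|\omega\|_{L^r(P)}\ \text{ for all $Q$, $k$ and $P\in\cD_k(Q)$}&\text{if }r\le1.
\end{cases}
\end{equation}
The resulting estimate holds if \eqref{eq:A} and \eqref{eq:W} hold and $\kappa_{p_j'}(\omega_j^{-1})<a_j$ for $j=1,2$. Conversely, it implies \eqref{eq:A}, \eqref{eq:W} and $\kappa_{p_j'}(\omega_j^{-1})\le a_j$.
\end{theorem}

Unlike Theorem \ref{thm:main}, this leaves a borderline undecided, namely $\kappa_{p_j'}(\omega_j^{-1})=a_j$.

The three conditions in \eqref{eq:K} have a common origin. As an operator acting on $D^{s_1}u(y_1)$ and $D^{s_2}v(y_2)$, $T$ has a kernel which is singular not only where $x=y_1=y_2$. On the partial diagonals $y_1=y_2$, $x=y_2$ and $x=y_1$ it behaves like a fractional integral of order $s$, $a_1$ and $a_2$ respectively. For sufficiency we bound $T^+$ pointwise by a dyadic sum with three tails, and we apply a single inequality (Proposition \ref{prop:tails}) to each tail. For necessity we test on the three diagonals, and we show that the resulting conditions improve themselves.

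Several tools are borrowed. The representation of the commutator extends the one in \cite{DA}, and polynomial oscillations are used as in \cite{Dor}. The stopping argument is the usual one of sparse domination \cite{LLO}; see \cite{LW} for its use with difference quotients. The good-$\lambda$ argument is modelled on \cite{MW}.

\section{The proofs}\label{sec:proofs}

Let $h$ be the finite part of $|z|^{-n-s}$. Since $s$ is not even, $h$ is a homogeneous distribution and $\widehat h=c|\xi|^s$ with $c=c(n,s)\ne0$; see \cite{GS}.

\begin{lemma}\label{lem:rep}
For $u,v\in\mathscr S(\R^n)$ we have $T(u,v)=c\,C_s(u,v)$.
\end{lemma}

\begin{proof}
Recall that $m_1+m_2<s<m_1+m_2+2$. Hence $h$ acts on smooth functions of growth $O(|z|^{m_1+m_2})$, and it annihilates polynomials of degree at most $m_1+m_2$. Since $\delta_xu\,\delta_xv=O(|z|^{m_1+m_2+2})$ at the origin, $T(u,v)(x)=\langle h,\delta_xu\,\delta_xv\rangle$. Now expand the product and use $\langle h,z^\alpha v(x+z)\rangle=cD^{s,\alpha}v(x)$ for $|\alpha|<s$.
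\end{proof}

Let $\cD$ be the standard dyadic grid and $\cD(Q)=\bigcup_{k\ge0}\cD_k(Q)$. A finite family $\cS\subset\cD$ is \emph{sparse} if there are disjoint sets $E_Q\subset Q$, $Q\in\cS$, with $|E_Q|\ge|Q|/2$. We write $M$ for the Hardy--Littlewood maximal operator, and
\begin{equation*}
\chi_Q^a(x)=(1+|x-c_Q|/\ell_Q)^{-n-a}.
\end{equation*}

We use freely the basic properties of $A_\infty$ weights \cite{Gr}: doubling, the reverse H\"older and reverse Jensen inequalities, and the openness of $A_p$. We also use that $M$ is bounded on $L^p(\mu;\ell^\tau)$ when $1<p,\tau<\infty$ and $\mu\in A_p$ \cite{AJ}. If $\mu\in A_\infty$, $\cS$ is sparse, $b_Q\ge0$ and $0<q<\infty$, then
\begin{equation}\label{eq:sparse}
\Bigl\|\sum_{Q\in\cS}b_Q\one_Q\Bigr\|_{L^q(\mu)}\lesssim\Bigl(\sum_{Q\in\cS}b_Q^q\,\mu(Q)\Bigr)^{1/q}.
\end{equation}
This is trivial for $q\le1$. For $q>1$ it follows by duality from $\mu(Q)\lesssim\mu(E_Q)$ and the boundedness of $M_\mu$, the dyadic maximal operator of $\mu$.

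In place of the square function $g^*_\lambda$ of \cite{DA} we use the following one, which is bounded for exponents arbitrarily close to $1$.

\begin{theorem}[\cite{Str}]\label{thm:str}
Let $0<\theta<1$, $1<t<n/\theta$, $\varphi\in L^t$ and $\Theta=D^{-\theta}\varphi$. Then
\begin{equation*}
\Bigl\|\Bigl(\int_0^\infty\Bigl(\fint_{|z|<\varrho}|\Theta(x+z)-\Theta(x)|\,dz\Bigr)^2\frac{d\varrho}{\varrho^{1+2\theta}}\Bigr)^{1/2}\Bigr\|_{L^t_x}\lesssim\|\varphi\|_{L^t}.
\end{equation*}
\end{theorem}

\begin{proposition}[Pointwise estimate]\label{prop:point}
Let $1<t<n/\max\{\theta_1,\theta_2\}$ and $0<\sigma_j<a_j$. For $u\in X_1$ and $v\in X_2$ put $f=D^{s_1}u$, $g=D^{s_2}v$ and
\begin{equation*}
F_Q=\Bigl(\fint_{5Q}|f|^t\Bigr)^{1/t}+\frac1{|Q|}\int|f|\chi_Q^{\sigma_1},\qquad
G_Q=\Bigl(\fint_{5Q}|g|^t\Bigr)^{1/t}+\frac1{|Q|}\int|g|\chi_Q^{\sigma_2}.
\end{equation*}
There are numbers $b_P\ge0$ such that
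\begin{equation}\label{eq:point}
T^+(u,v)\lesssim\sum_{P\in\cD}b_P\chi_P^s,
\end{equation}
and for every finite $\mathcal F\subset\cD$ there is a sparse family $\cS$ with
\begin{equation}\label{eq:dom}
\sum_{P\in\mathcal F}b_P\one_P\lesssim\sum_{Q\in\cS}F_QG_Q\one_Q .
\end{equation}
The constants do not depend on $u$, $v$ or $\mathcal F$.
\end{proposition}

\begin{proof}
All sums run over dyadic cubes. Define
\begin{gather*}
U_P=\ell_P^{-\theta_1}\fint_{3P}\fint_{3P}|\nabla^{m_1}u(y)-\nabla^{m_1}u(z)|\,dy\,dz,\\
U_P^\uparrow=\sum_{R\supseteq P}\Bigl(\frac{\ell_P}{\ell_R}\Bigr)^{\theta_2}U_R,\qquad
U_P^\downarrow=\sum_{R\subseteq P}\Bigl(\frac{\ell_R}{\ell_P}\Bigr)^{n+s_1}U_R .
\end{gather*}
Define $V_P,V_P^\uparrow,V_P^\downarrow$ from $v$ by exchanging the indices $1$ and $2$, and set
$b_P=(U_P^\uparrow+U_P^\downarrow)(V_P^\uparrow+V_P^\downarrow)$.

\emph{Proof of \eqref{eq:point}.} Let $\pi_Q$ be the polynomial of degree at most $m_1$ such that $\partial^\alpha(u-\pi_Q)$ has mean zero on $Q$ for $|\alpha|\le m_1$. Repeated use of Poincar\'e's inequality gives
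\begin{equation*}
\fint_{3Q}|\nabla^k(u-\pi_Q)|\lesssim\ell_Q^{s_1-k}U_Q,\qquad0\le k\le m_1 .
\end{equation*}
If $P\subset3Q$ and $\ell_P\ge\ell_Q/2$, the derivatives of $\pi_P-\pi_Q$ and of $u-\pi_Q$ up to order $m_1$ have the same means on $P$. Hence $|\nabla^k(\pi_P-\pi_Q)|\lesssim\ell_Q^{s_1-k}U_Q$ on $3Q$. Telescoping along the cubes that contain $y$, we get
\begin{equation*}
|\nabla^k(u-\pi_Q)(y)|\lesssim\sum_{P\ni y,\ \ell_P\le\ell_Q}\ell_P^{s_1-k}U_P,\qquad y\in3Q .
\end{equation*}
Since $\delta_x\pi_Q=0$, it follows that for $x\in Q$ and $y\in3Q$
\begin{equation*}
|\delta_xu(y-x)|\lesssim|(u-\pi_Q)(y)|+\ell_Q^{m_1}\sum_{x\in P\subseteq Q}\ell_P^{\theta_1}U_P .
\end{equation*}
The mean of the first term over $3Q$ is dominated by the second term. The same bounds hold for $v$. Therefore
\begin{equation*}
T^+(u,v)(x)\lesssim\sum_{Q\ni x}\ell_Q^{-n-s}\int_{3Q}|\delta_xu\,\delta_xv|(y-x)\,dy\lesssim I+II,
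\end{equation*}
where
\begin{align*}
I&=\sum_{Q\ni x}\ \sum_{\substack{P,P'\subseteq Q\\ x\in P\cap P'}}\Bigl(\frac{\ell_P}{\ell_Q}\Bigr)^{\theta_1}\Bigl(\frac{\ell_{P'}}{\ell_Q}\Bigr)^{\theta_2}U_PV_{P'},\\
II&=\sum_{Q\ni x}\ell_Q^{-n-s}\sum_{\substack{P,P'\subset3Q\\ \ell_P,\ell_{P'}\le\ell_Q}}\ell_P^{s_1}\ell_{P'}^{s_2}|P\cap P'|\,U_PV_{P'} .
\end{align*}
In both sums only nested pairs $P,P'$ contribute. In $I$ we sum first in $Q$ and then in the larger of $P,P'$, and we find $I\lesssim\sum_{P\ni x}(U_PV_P^\uparrow+U_P^\uparrow V_P)$. In $II$ we sum first in the smaller of $P,P'$ and then in $Q$, and we find $II\lesssim\sum_P(U_P^\downarrow V_P+U_PV_P^\downarrow)\chi_P^s(x)$. This proves \eqref{eq:point}.

\emph{Proof of \eqref{eq:dom}.} We claim that for $Q\in\cD$
\begin{equation}\label{eq:local}
\fint_Q\Bigl(\sum_{P\subseteq Q}(U_P^\uparrow+U_P^\downarrow)^2\one_P\Bigr)^{t/2}\lesssim F_Q^t .
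\end{equation}
Split $f=f\one_{5Q}+f\one_{(5Q)^c}$ in $\nabla^{m_1}u=(\nabla^{m_1}\Phi_1)*f$. The first piece gives $D^{-\theta_1}\varphi$, where $\varphi$ consists of iterated Riesz transforms of $f\one_{5Q}$, and we apply Theorem \ref{thm:str} to it. The second piece gives a function whose gradient on $3Q$ is
\begin{equation*}
\lesssim\ell_Q^{\theta_1-1}|Q|^{-1}\int|f|\chi_Q^{1-\theta_1}\le\ell_Q^{\theta_1-1}F_Q,
\end{equation*}
so it contributes $O((\ell_P/\ell_Q)^{1-\theta_1}F_Q)$ to $U_P$ for $P\subseteq Q$. Thus the functions $W_l=\sum_{P\in\cD_l(Q)}U_P\one_P$ satisfy
\begin{equation}\label{eq:Wl}
\fint_Q\Bigl(\sum_{l\ge0}W_l^2\Bigr)^{t/2}\lesssim F_Q^t .
\end{equation}
For $R\supseteq Q$ we make the same splitting at $5R$, and for the first piece we use only that $|\nabla^{m_1}\Phi_1|\lesssim|x|^{\theta_1-n}$. This gives
\begin{equation*}
U_R\lesssim|R|^{-1}\int|f|\chi_R^{\sigma_1}\lesssim(\ell_R/\ell_Q)^{\sigma_1}F_Q .
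\end{equation*}
As $\sigma_1<\theta_2$, we conclude that $U_Q^\uparrow\lesssim F_Q$. On a cube $P\in\cD_l(Q)$ we have
\begin{equation*}
U_P^\uparrow\le\sum_{k=0}^l2^{-k\theta_2}W_{l-k}+2^{-l\theta_2}U_Q^\uparrow,\qquad
U_P^\downarrow\lesssim\sum_{k\ge0}2^{-ks_1}MW_{l+k}.
\end{equation*}
So \eqref{eq:local} follows from \eqref{eq:Wl} and the vector valued maximal inequality.

By \eqref{eq:local}, its analogue for $v$, and the inequalities of Cauchy--Schwarz and Chebyshev, there is a constant $C$ such that
\begin{equation*}
\Bigl|\Bigl\{x\in Q:\sum_{P\subseteq Q}b_P\one_P(x)>CF_QG_Q\Bigr\}\Bigr|\le\frac{|Q|}2\qquad\text{for all }Q\in\cD .
\end{equation*}
Now replace $b_P$ by $0$ for $P\notin\mathcal F$. Given $Q$, select the maximal cubes $R\subseteq Q$ with $\sum_{R\subseteq P\subseteq Q}b_P>CF_QG_Q$. They belong to $\mathcal F$, they cover at most half of $Q$, and
\begin{equation*}
\sum_{P\subseteq Q}b_P\one_P\le CF_QG_Q\one_Q+\sum_R\sum_{P\subseteq R}b_P\one_P .
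\end{equation*}
Start from the maximal cubes of $\mathcal F$ and iterate. The cubes so obtained form the required family $\cS$.
\end{proof}

We turn to the weights. In the next two statements $0<q<\infty$, $a>0$, $\mu=\rho^q\in A_\infty$, and
\begin{equation*}
\lambda(Q)=\ell_Q^{n+a}/\|\rho\|_{L^q(Q)} .
\end{equation*}
By definition, $\kappa_q(\rho)<a$ if and only if, for some $\epsilon>0$ and all $Q$ and $k$,
\begin{equation}\label{eq:decay}
\|(\lambda(P))_{P\in\cD_k(Q)}\|_{\ell^{q'}}\lesssim2^{-\epsilon k}\lambda(Q).
\end{equation}

\begin{lemma}\label{lem:index}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\mu\in A_t$ with $t>1$, then $\kappa_q(\rho)\le n(t/q-1)_+$.
\item If $q\le1$ and $\sum_{k\ge0}\lambda(2^kQ)^{-q}\le C_0\lambda(Q)^{-q}$ for all $Q$, then $\kappa_q(\rho)<a$.
\item If $q>1$ and $\sum_i\lambda(P_i)^{q'}\le C_0\lambda(Q)^{q'}$ for all $Q$ and all finite disjoint families $\{P_i\}\subset\cD(Q)$, then $\kappa_q(\rho)<a$.
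\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $t\ge q$. By Jensen's inequality and the $A_t$ condition,
\begin{equation*}
\sum_{P\in\cD_k(Q)}\Bigl(\frac{|P|^t}{\mu(P)}\Bigr)^{\frac1{t-1}}\le\int_Q\mu^{-\frac1{t-1}}\lesssim\Bigl(\frac{|Q|^t}{\mu(Q)}\Bigr)^{\frac1{t-1}}.
\end{equation*}
Since $q/(t-1)\le q'$, this implies \eqref{eq:index} with $\kappa=n(t/q-1)$.

(ii) The sums $S_j=\sum_{k\ge j}\lambda(2^kP)^{-q}$ satisfy $S_j\le C_0(S_j-S_{j+1})$, so they decay geometrically. Thus $\lambda(P)\lesssim2^{-\epsilon j}\lambda(2^jP)$. If $P\in\cD_k(Q)$, then $Q\subset2^{k+1}P$, so $\lambda(2^{k+1}P)\lesssim\lambda(Q)$, and \eqref{eq:decay} follows.

(iii) Write $\mu_P=\fint_P\mu$ and $\tau(P)=\lambda(P)^{q'}=\ell_P^{aq'}|P|\mu_P^{1-q'}$. Let $\tau^*(Q)$ be the supremum of $\sum\tau(P_i)$ over finite disjoint families in $\cD(Q)$. Then $\tau\le\tau^*\le C_0\tau$ and $\sum_{P\in\cD_k(Q)}\tau^*(P)\le\tau^*(Q)$. Fix $l$ with $C_02^{q'-1-laq'}\le1/2$. Call $R$ \emph{flat} if $\mu_P\ge\mu_R/2$ for all $P\in\cD_l(R)$. For a flat cube,
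\begin{equation}\label{eq:flat}
\sum_{P\in\cD_l(R)}\tau^*(P)\le\tfrac12\tau(R)\le\tau^*(R)-\tfrac12\tau(R).
\end{equation}

The numbers $x_P=\mu_P/\mu_R$, $P\in\cD_l(R)$, have mean $1$. So the mean of $\log x_P$ equals the mean of $\log x_P-x_P+1$. If $R$ is not flat, this is at most $-\eta$, where $\eta=2^{-ln}(\log2-\frac12)>0$. Suppose that no cube in $\cD_{jl}(Q)$, $0\le j<J$, is flat. Then Jensen's inequality gives $\fint_Q\log\mu\le\log\mu_Q-J\eta$. For a large $J$, independent of $Q$, this contradicts the reverse Jensen inequality.

Hence every $Q$ contains a flat $R\in\cD_{jl}(Q)$ with $j<J$. It satisfies $\tau(R)\ge2^{-Jl(n+a)q'}\tau(Q)$, so \eqref{eq:flat} yields
\begin{equation*}
\sum_{P\in\cD_{Jl}(Q)}\tau^*(P)\le\tau^*(Q)-\tfrac12\tau(R)\le(1-c)\tau^*(Q)
\end{equation*}
with $c>0$ independent of $Q$. Iterating, we obtain \eqref{eq:decay}.
\end{proof}

\begin{proposition}\label{prop:tails}
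Let $b_P\ge0$, $P\in\cD$, and $\Lambda=\sum_Pb_P\one_P$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\kappa_q(\rho)<a$, then $\|\sum_Pb_P\chi_P^a\|_{L^q(\mu)}\lesssim\|\Lambda\|_{L^q(\mu)}$.
\item If $q\le1$ and $\lambda(P)\lesssim\lambda(Q)$ whenever $P\in\cD(Q)$, then $\|\sum_Pb_P\chi_P^a\|_{L^{q,\infty}(\mu)}\lesssim\|\Lambda\|_{L^q(\mu)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that only finitely many $b_P$ are nonzero. Let $Y$ be $L^q(\mu)$ in case (i) and $L^{q,\infty}(\mu)$ in case (ii). For $Q\in\cD$ put
\begin{equation*}
d_Q=\sum_{P\in\cD(Q)}(\ell_P/\ell_Q)^{n+a}b_P,\qquad\text{and let}\qquad\Gamma=\sup_Qd_Q\one_Q .
\end{equation*}
We have $\chi_P^a\lesssim\sum_{Q\supseteq P}(\ell_P/\ell_Q)^{n+a}\one_{3Q}$ and $\one_{3Q}\lesssim(M\one_Q)^\tau$. The $\ell^\tau$ valued maximal inequality with $\tau$ large, interpolated in case (ii), gives $\|\sum b_P\chi_P^a\|_Y\lesssim\|\sum d_Q\one_Q\|_Y$. We claim that
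\begin{equation}\label{eq:goodl}
\Bigl\|\sum_Qd_Q\one_Q\Bigr\|_Y\lesssim\|\Gamma+\Lambda\|_Y .
\end{equation}

Fix $R\in\cD$ and $t>0$. Let $E=\{\Gamma+\Lambda\le t\}$, and let $\mathcal T$ consist of the cubes of $\cD(R)$ that meet $E$. Sum over $Q\in\mathcal T$ the identity
\begin{equation*}
d_Q|Q|=b_Q|Q|+2^{-a}\sum_{Q'\in\cD_1(Q)}d_{Q'}|Q'| .
\end{equation*}
We have $\sum_{\mathcal T}b_Q\one_Q\le t$ everywhere. The children $Q'$ which are not in $\mathcal T$ are disjoint and satisfy $d_{Q'}\le2^{n+a}d_Q\le2^{n+a}t$. Hence
\begin{equation}\label{eq:marc}
\int_{R\cap E}\sum_{Q\subseteq R}d_Q\one_Q\le\sum_{Q\in\mathcal T}d_Q|Q|\le\frac{1+2^n}{1-2^{-a}}\,t|R| .
\end{equation}
Let $H$ be the sum of the $d_Q\one_Q$ with $\ell_Q\le2^J$; it is bounded and compactly supported. The set $\{H>t\}$ is the disjoint union of the maximal cubes $R$ for which the terms of $H$ with $Q\supseteq R$ add up to more than $t$. On such a cube $H\le t+\sum_{Q\subseteq R}d_Q\one_Q$. So \eqref{eq:marc}, with $\gamma t$ in place of $t$, gives $|R\cap\{H>2t,\ \Gamma+\Lambda\le\gamma t\}|\lesssim\gamma|R|$. Since $\mu\in A_\infty$, for some $\epsilon>0$
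\begin{equation*}
\mu\{H>2t\}\le C\gamma^\epsilon\mu\{H>t\}+\mu\{\Gamma+\Lambda>\gamma t\}.
\end{equation*}
Taking $\gamma$ small and then $J\to\infty$, we obtain \eqref{eq:goodl}.

It remains to bound $\Gamma$. If $q>1$, H\"older's inequality and \eqref{eq:decay} give
\begin{equation*}
d_Q\,\mu(Q)^{1/q}=\sum_{k\ge0}\sum_{P\in\cD_k(Q)}\frac{\lambda(P)}{\lambda(Q)}b_P\,\mu(P)^{1/q}
\lesssim\sum_{k\ge0}2^{-\epsilon k}\Bigl(\sum_{P\in\cD_k(Q)}b_P^q\,\mu(P)\Bigr)^{1/q}.
\end{equation*}
Thus $\int\Gamma^qd\mu\le\sum_Qd_Q^q\mu(Q)\lesssim\sum_Pb_P^q\mu(P)\le\int\Lambda^qd\mu$.

If $q\le1$, then $\mu(Q)\lesssim(\ell_Q/\ell_P)^{(n+a)p}\mu(P)$ for $P\in\cD(Q)$, with some $p<q$ in case (i) and with $p=q$ in case (ii). By the reverse Minkowski inequality,
\begin{equation*}
d_Q\,\mu(Q)^{1/p}\lesssim\sum_{P\in\cD(Q)}b_P\,\mu(P)^{1/p}\le\|\one_Q\Lambda\|_{L^p(\mu)} .
\end{equation*}
So $\Gamma^p\lesssim M_\mu(\Lambda^p)$, and the maximal theorem concludes the proof.
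\end{proof}

The three weights can now be treated symmetrically. Put $a_0=s$ and
\begin{gather*}
(\rho_0,q_0)=(\omega,r),\qquad(\rho_j,q_j)=(\omega_j^{-1},p_j')\quad(j=1,2),\\
N_i(E)=\|\rho_i\|_{L^{q_i}(E)},\qquad\mu_i=\rho_i^{q_i},\qquad\kappa_i=\kappa_{q_i}(\rho_i),\qquad\lambda_i(Q)=\ell_Q^{n+a_i}/N_i(Q).
\end{gather*}
If $p_1,p_2\ge1$, then $\sum1/q_i=2$. As $\rho_0\rho_1\rho_2=1$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
|E|^2\le N_0(E)N_1(E)N_2(E).
\end{equation}
Therefore \eqref{eq:A} implies
\begin{equation}\label{eq:Ainf}
(|E|/|Q|)^2\lesssim N_i(E)/N_i(Q)\qquad\text{for }E\subset Q .
\end{equation}
In particular $\mu_i\in A_\infty$ when $q_i<\infty$, as observed in \cite{LOPTT}.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:weak}: sufficiency]
Choose $\kappa_j<\sigma_j<a_j$ for $j=1,2$. By the reverse H\"older inequality there are $\tilde q_j>q_j$ such that
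$(\fint_{5Q}\rho_j^{\tilde q_j})^{1/\tilde q_j}\lesssim|Q|^{-1/q_j}N_j(Q)$.
Choose $t>1$ so close to $1$ that Proposition \ref{prop:point} applies and $1/\tilde p_j:=1/t-1/\tilde q_j>1/p_j$.

By \eqref{eq:point} and Proposition \ref{prop:tails} with $a=s$, the strong or weak norm of $T^+(u,v)$ is controlled by $\|\sum b_P\one_P\|_{L^r(\mu_0)}$. By \eqref{eq:dom}, \eqref{eq:sparse} and \eqref{eq:A}, this is controlled by the supremum over sparse families $\cS$ of
\begin{equation*}
\|F_QG_QN_0(Q)\|_{\ell^r(\cS)}\lesssim
\Bigl\|\frac{|Q|F_Q}{N_1(Q)}\Bigr\|_{\ell^{p_1}(\cS)}\Bigl\|\frac{|Q|G_Q}{N_2(Q)}\Bigr\|_{\ell^{p_2}(\cS)} .
\end{equation*}
By symmetry it suffices to bound the first factor by $\|\omega_1f\|_{L^{p_1}}$. For the local part of $F_Q$, H\"older's inequality gives
\begin{equation*}
\frac{|Q|}{N_1(Q)}\Bigl(\fint_{5Q}|f|^t\Bigr)^{1/t}\lesssim|Q|^{1/p_1}\inf_{Q}M(|\omega_1f|^{\tilde p_1})^{1/\tilde p_1},
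\end{equation*}
and we use the disjoint sets $E_Q$ and $\tilde p_1<p_1$. For the other part we argue by duality. If $e_Q\ge0$, then Proposition \ref{prop:tails}(i) with $a=\sigma_1$, followed by \eqref{eq:sparse}, gives
\begin{equation*}
\sum_{Q\in\cS}\frac{e_Q}{N_1(Q)}\int|f|\chi_Q^{\sigma_1}
\le\|\omega_1f\|_{L^{p_1}}\Bigl\|\sum_{Q\in\cS}\frac{e_Q\chi_Q^{\sigma_1}}{N_1(Q)}\Bigr\|_{L^{q_1}(\mu_1)}
\lesssim\|\omega_1f\|_{L^{p_1}}\|e_Q\|_{\ell^{q_1}(\cS)} .\qedhere
\end{equation*}
\end{proof}

The case $p_1=p_2=2$, $\omega_1=\omega_2=1$ reads
\begin{equation}\label{eq:L2}
\|T^+(u,v)\|_{L^1}\lesssim\|D^{s_1}u\|_{L^2}\|D^{s_2}v\|_{L^2}.
\end{equation}
So the integral defining $T(u,v)$ converges absolutely almost everywhere for all $u\in X_1$, $v\in X_2$.

Necessity rests on lower bounds for the kernel. For bounded, compactly supported $f,g$ put $B(f,g)=T(\Phi_1*f,\Phi_2*g)$. Define
\begin{equation*}
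\phi_j(z,y)=\Phi_j(z-y)-\sum_{|\alpha|\le m_j}\partial^\alpha\Phi_j(-y)\frac{z^\alpha}{\alpha!},\qquad
K(y_1,y_2)=\int\frac{\phi_1(z,y_1)\phi_2(z,y_2)}{|z|^{n+s}}\,dz .
\end{equation*}

\begin{proposition}\label{prop:kernel}
The function $K$ is real, homogeneous of degree $-2n$, and continuous where $y_1,y_2$ are distinct and nonzero. For $x$ outside the supports of $f$ and $g$,
\begin{equation*}
B(f,g)(x)=\iint K(y_1-x,y_2-x)f(y_1)g(y_2)\,dy_1dy_2 .
\end{equation*}
Moreover, there are $\epsilon_0>0$ and unit vectors $e_1,e_2$ with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item In the region $0<|y_1-y_2|<\epsilon_0|y_1|$ the set $\{K\ne0\}$ is dense. If $s<n$, then $K\gtrsim|y_1-y_2|^{s-n}|y_1|^{-n-s}$ in this region.
\item In the region $0<|y_1|<\epsilon_0|y_2|$, $\bigl|y_j/|y_j|-e_j\bigr|<\epsilon_0$ $(j=1,2)$, the sign of $K$ is constant and $|K|\gtrsim|y_1|^{a_2-n}|y_2|^{-n-a_2}$.
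\end{enumerate}
\end{proposition}

The proof is given in the Appendix.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:weak}: necessity]
For $p_j\ge1$, $N_j(P)$ is the supremum of $\int f$ over bounded $f\ge0$ supported in $P$ with $\|\omega_jf\|_{L^{p_j}}\le1$. For $p_j<1$ this supremum is infinite, and we then set $N_j(P)=\infty$. We call such an $f$ \emph{adapted to $P$} if $\int f\ge N_j(P)/2$; it is understood that $j=1$ for functions named $f$ and $j=2$ for functions named $g$. Both the strong and the weak estimate imply that
\begin{equation}\label{eq:test}
|B(f,g)|\ge t\ \text{ on }E\quad\Longrightarrow\quad tN_0(E)\lesssim\|\omega_1f\|_{L^{p_1}}\|\omega_2g\|_{L^{p_2}} .
\end{equation}
We shall also use that, for independent random signs $\varepsilon_i$,
\begin{equation}\label{eq:signs}
\Bigl|\sum_i\varepsilon_iz_i\Bigr|\ge\max_i|z_i|\quad\text{with probability at least }1/2 .
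\end{equation}

\emph{Step 1: condition \eqref{eq:A}.} A finite intersection of dense open sets is dense. So by Proposition \ref{prop:kernel}(i) there are distinct points $x_1,x_2$ near the origin and $x_3,x_4$ near a unit vector such that $K(x_k-x_i,x_l-x_i)\ne0$ for
\begin{equation*}
(i,k,l)=(1,3,4),\ (2,4,3),\ (3,1,2),\ (4,2,1).
\end{equation*}
By continuity and scaling, every cube $Q$ is the first of four congruent cubes $Q_1,\dots,Q_4$ such that, for each of these triples, the kernel has constant sign and size $\gtrsim|Q|^{-2}$ on $Q_i\times Q_k\times Q_l$. Then \eqref{eq:test} gives $N_0(Q_i)N_1(Q_k)N_2(Q_l)\lesssim|Q|^2$. All the factors are positive, hence finite, and so $p_1,p_2\ge1$. Each cube occurs once in each position. Multiplying the four inequalities, and using \eqref{eq:holder} for $Q_2,Q_3,Q_4$, we obtain \eqref{eq:A}.

\emph{Step 2: the exponents.} Fix $L$ large and $\eta$ small. For a cube $P$, let $P^\pm\subset P$ be the cubes of side $\eta\ell_P$ centered at $c_P\pm\frac14\ell_Pe_1$, and let $P^*=P+L\ell_Pe_2$. Suppose that $P\subset Q$ and that $f,g\ge0$ are supported in $P^+$ and $Q^*$. By Proposition \ref{prop:kernel}(ii), $B(f,g)$ has a fixed sign on $P^-$, and
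\begin{equation}\label{eq:lower}
|B(f,g)|\gtrsim\ell_P^{a_2-n}\ell_Q^{-n-a_2}\int f\int g\qquad\text{on }P^- .
\end{equation}
Let $E$ be a set of positive measure on which $\omega_1,\omega_2$ are bounded above and below. We may assume that $0$ is a density point of $E$. Given $J$, take $P_k=\{2^kx:x\in P_0\}$, $0\le k\le J$, where $P_0$ is a cube specified below. We take it so small that $E$ fills half of each of the cubes $P_k^\pm,P_k^*$.

Suppose $p_1=1$, and let $P_0^+$ be centered at $0$. Then $P_0^+\subset P_k^+$, the $P_k^-$ are disjoint, and so are the $P_k^*$. Put $f=|P_0|^{-1}\one_{E\cap P_0^+}$ and $g_k=|P_k|^{-1/p_2}\one_{E\cap P_k^*}$. By \eqref{eq:lower}, $|B(f,g_k)|\gtrsim|P_k|^{-1/r}$ on $P_k^-$. Applying \eqref{eq:main} to $f$ and $\sum\varepsilon_kg_k$, and using \eqref{eq:signs}, we get $J^{1/r}\lesssim J^{1/p_2}$. This is false for large $J$. By symmetry $p_2=1$ is also impossible.

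Suppose $r=\infty$, and let $P_0^-$ be centered at $0$. Put $f_k=\one_{E\cap P_k^+}$ and $g_k=\one_{E\cap P_k^*}$. The functions $\sum\varepsilon_kf_k$ and $\sum\varepsilon_kg_k$ are bounded by $1$. The expected value of $B$ on this pair is $\sum B(f_k,g_k)$, which has size $\gtrsim J$ on $P_0^-$. This contradicts \eqref{eq:main}.

From now on $p_1,p_2>1$ and $r<\infty$, so that all the $\mu_i$ are in $A_\infty$.

\emph{Step 3: the indices $\kappa_1,\kappa_2$.} By symmetry we consider only $\kappa_2$. Let $P\subset Q$, let $f_P$ be adapted to $P^+$, and let $g$ be adapted to $Q^*$. By \eqref{eq:lower}, doubling and \eqref{eq:holder},
\begin{equation}\label{eq:lower2}
|B(f_P,g)|\gtrsim\frac{\lambda_2(P)}{\lambda_2(Q)N_0(P)}\qquad\text{on }P^- .
\end{equation}
Assume \eqref{eq:main} with $p_2<\infty$. Apply it to $\sum\varepsilon_ib_if_{P_i}$ and $g$, where $\{P_i\}\subset\cD(Q)$ is a finite disjoint family. By \eqref{eq:signs} and \eqref{eq:lower2},
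\begin{equation*}
\|b_i\lambda_2(P_i)\|_{\ell^r}\lesssim\lambda_2(Q)\|b_i\|_{\ell^{p_1}},
\qquad\text{that is,}\qquad
\|\lambda_2(P_i)\|_{\ell^{p_2}}\lesssim\lambda_2(Q).
\end{equation*}
Lemma \ref{lem:index}(iii) gives $\kappa_2<a_2$.

If $p_2=\infty$, take $f_Q$ and $g=\sum_{k=0}^Jg_k$, with $g_k$ adapted to $(2^kQ)^*$. These cubes are disjoint, so $\|\omega_2g\|_{L^\infty}\le1$, and all the $B(f_Q,g_k)$ have the same sign on $Q^-$. Thus \eqref{eq:lower2} and \eqref{eq:test} give $\sum_k\lambda_2(Q)/\lambda_2(2^kQ)\lesssim1$. Lemma \ref{lem:index}(ii) gives $\kappa_2<a_2$.

Now assume only the weak estimate. By \eqref{eq:Ainf}, $\cD_k(Q)$ splits into $O((1+k)^2)$ classes, in each of which $N_0$ and $N_2$ are constant up to a factor $2$. Consider a class of $\nu$ cubes $P_i$, let $P$ be one of them, and put $f=\sum\varepsilon_if_{P_i}$. By \eqref{eq:signs}, for some choice of signs $B(f,g)$ satisfies the lower bound in \eqref{eq:lower2} on a set of $\mu_0$-measure $\gtrsim\nu N_0(P)^r$. Then \eqref{eq:test} gives $\nu^{1/p_2}\lambda_2(P)\lesssim\lambda_2(Q)$. Summing over the classes we get $\|\lambda_2(P)\|_{\ell^{p_2}(\cD_k(Q))}\lesssim(1+k)^2\lambda_2(Q)$, hence $\kappa_2\le a_2$.

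\emph{Step 4: the index $\kappa_0$.} By H\"older's inequality, \eqref{eq:A} implies $\mu_0\in A_{2r}$. By openness and Lemma \ref{lem:index}(i) we get $\kappa_0<n$. This settles the case $s\ge n$, so let $s<n$.

Let $\{P_i\}\subset\cD(Q)$ be a finite disjoint family, let $f_i,g_i$ be adapted to $P_i$, and let $b_i,b_i'\ge0$. Proposition \ref{prop:kernel}(i) and \eqref{eq:holder} give
\begin{equation}\label{eq:lower3}
B\Bigl(\sum b_if_i,\sum b_i'g_i\Bigr)\gtrsim\ell_Q^{-n-s}\sum_ib_ib_i'\lambda_0(P_i)\qquad\text{on }Q^* .
\end{equation}
By \eqref{eq:test}, $\sum b_ib_i'\lambda_0(P_i)\lesssim\lambda_0(Q)\|b_i\|_{\ell^{p_1}}\|b_i'\|_{\ell^{p_2}}$. Hence $\|\lambda_0(P_i)\|_{\ell^{r'}}\lesssim\lambda_0(Q)$. For $r>1$, Lemma \ref{lem:index}(iii) gives $\kappa_0<s$. For $r\le1$ this is \eqref{eq:W}.

Finally, let $r\le1$ and assume \eqref{eq:main}. Take $f,g$ adapted to $Q$. As in \eqref{eq:lower3}, $B(f,g)\gtrsim(2^k\ell_Q)^{-n-s}\lambda_0(Q)$ on each of the disjoint cubes $(2^kQ)^*$. Thus $\sum_k(\lambda_0(Q)/\lambda_0(2^kQ))^r\lesssim1$, and Lemma \ref{lem:index}(ii) gives $\kappa_0<s$.
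\end{proof}

\begin{remark}\label{rem:examples}
Let $\omega_j^{p_j}\in A_{t_j}$, where $1<t_j\le p_j<\infty$ and
\begin{equation*}
\frac{t_1}{p_1}+\frac{t_2}{p_2}\le1+\frac sn .
\end{equation*}
This includes \eqref{eq:DA}. H\"older's inequality gives \eqref{eq:A} and $\mu_0\in A_t$ with $t/r=t_1/p_1+t_2/p_2$. Also $\mu_j\in A_{p_j'}$ for $j=1,2$. By openness and Lemma \ref{lem:index}(i), $\kappa_0<s$ and $\kappa_1=\kappa_2=0$. So \eqref{eq:main} holds.

The range \eqref{eq:power} follows from the formula $\kappa_q(|x|^\gamma)=(n/q-n+\gamma_+)_+$ for $\gamma>-n/q$. Here the upper bound is Lemma \ref{lem:index}(i). For the lower bound keep a single $P$ in \eqref{eq:index}, either with a vertex at the origin or in a cube $Q$ far from it.
\end{remark}

\begin{remark}\label{rem:schwartz}
Suppose that $p_j<\infty$ and $(1+|x|)^{-n}\omega_j\in L^{p_j}$, and that \eqref{eq:main} holds on $\mathscr S(\R^n)$. A bounded, compactly supported $f$ is the limit of its mollifications, both in $L^2$ and in the weighted norm. Take $\psi\in\mathscr S$ with $\widehat\psi=1$ near $0$, and let $\psi_R=R^{-n}\psi(\cdot/R)$. If $f\in C_c^\infty$, then $f-f*\psi_R\in D^{s_j}\mathscr S$ and $|f*\psi_R|\lesssim(R+|x|)^{-n}$ for $R\ge1$. So $f-f*\psi_R\to f$ in both norms as $R\to\infty$. By \eqref{eq:L2} and Fatou's lemma, the estimate extends to $B(f,g)$, which is all that the proof of necessity uses.

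Some such hypothesis is needed. If $u\in\mathscr S$ and $e^{|x|}D^{s_1}u\in L^2$, then $|\xi|^{s_1}\widehat u$ is analytic while $\widehat u$ is smooth, which forces $u=0$.
\end{remark}

\appendix
\section{Proof of Proposition \ref{prop:kernel}}

The function $\phi_j$ is homogeneous of degree $s_j-n$ in $(z,y)$. For $|y|=1$,
\begin{equation*}
|\phi_j(z,y)|\lesssim|z|^{m_j+1}\quad(|z|\le\tfrac12),\qquad
|\phi_j(z,y)|\lesssim|z-y|^{s_j-n}+|z|^{m_j}\quad(|z|\ge\tfrac12).
\end{equation*}
Since $m_1+m_2<s<m_1+m_2+2$, the integral defining $K$ converges and is continuous for distinct nonzero $y_1,y_2$. It is homogeneous of degree $-2n$ and invariant under simultaneous orthogonal transformations of $y_1,y_2$. The formula for $B(f,g)$ follows from $\delta_x(\Phi_1*f)(z)=\int\phi_1(z,y-x)f(y)\,dy$ and Fubini's theorem.

We shall use a standard fact. Suppose that two homogeneous distributions are smooth away from the origin and that the sum of their degrees is less than $-n$. Then their convolution is again homogeneous and smooth away from the origin. For $\xi\ne0$ its Fourier transform is the product of the two Fourier transforms.

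\emph{Proof of} (i). We may take $y_1=e$, a fixed unit vector, and $y_2=e+y$ with $|y|<1/8$. Insert in the integral a cutoff supported in $\{|z-e|<1/2\}$ and equal to $1$ on $\{|z-e|<1/4\}$, and expand the product $\phi_1\phi_2$ on its support. Every term but one is a smooth function of $y$, and we find
\begin{equation*}
K(e,e+y)=((\psi\Phi_1)*\Phi_2)(y)+\text{a smooth function of }y,
\end{equation*}
where $\psi\in C_c^\infty$ and $\psi(0)=1$. Let $\nu$ be the least nonnegative integer greater than $s-n$. As $\epsilon\to0$,
\begin{equation*}
\epsilon^{n+\nu-s}\,\nabla^\nu((\psi\Phi_1)*\Phi_2)(\epsilon y)=((\psi(\epsilon\,\cdot)\Phi_1)*\nabla^\nu\Phi_2)(y)\longrightarrow\Psi(y):=(\Phi_1*\nabla^\nu\Phi_2)(y)
\end{equation*}
uniformly for $|y|=1$. Indeed, $\psi(\epsilon\,\cdot)\Phi_1\to\Phi_1$ in $C^\infty$ near $y$, and elsewhere we have dominated convergence because $s-2n-\nu<-n$. Thus
\begin{equation*}
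\nabla_y^\nu K(e,e+y)=\Psi(y)+o(|y|^{s-n-\nu})\qquad\text{as }y\to0 .
\end{equation*}
The tensor $\Psi$ is homogeneous of degree $s-n-\nu$, and its norm is radial. If it vanished at some $y\ne0$, it would be supported at the origin. Then its Fourier transform $(i\xi)^{\otimes\nu}|\xi|^{-s}$ would be a polynomial, which is impossible because $s$ is not even. Hence $\nabla_y^\nu K\ne0$ for small $y\ne0$, and $K$ cannot vanish on an open subset of the region. If $s<n$, then $\nu=0$ and $\Psi=\Phi_1*\Phi_2>0$, which gives the lower bound.

\emph{Proof of} (ii). It suffices to show that $\epsilon^{n-a_2}K(\epsilon e_1,e_2)$ converges as $\epsilon\to0$, uniformly in the unit vectors $e_1,e_2$, to a function $K_0(e_1,e_2)$ which is not identically zero. Put
\begin{equation*}
H_1(z)=\sum_{|\alpha|=m_1}\partial^\alpha\Phi_1(-e_1)\frac{z^\alpha}{\alpha!},\qquad
H_2(z)=\sum_{|\beta|=m_2+1}\partial^\beta\Phi_2(-e_2)\frac{z^\beta}{\beta!}.
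\end{equation*}
Then
\begin{align*}
\phi_1(z,e_1)&=-H_1(z)+O(|z|^{m_1-(1-\theta_1)})&&\text{for }|z|\ge2,\\
\phi_2(z,e_2)&=H_2(z)+O(|z|^{m_2+2})&&\text{for }|z|\le\tfrac12 .
\end{align*}
We split the integral defining $K(\epsilon e_1,e_2)$ at $|z|=\sqrt\epsilon$, use $\phi_1(z,\epsilon e_1)=\epsilon^{s_1-n}\phi_1(z/\epsilon,e_1)$, and rescale the inner part. This gives
\begin{equation*}
K(\epsilon e_1,e_2)=-\epsilon^{\theta_1-n}\bigl(J_1^\epsilon+O(\epsilon^{(1-\theta_1)/2}M_1^\epsilon)\bigr)
+\epsilon^{1-\theta_2-n}\bigl(J_2^\epsilon+O(\epsilon^{1/2}M_2^\epsilon)\bigr),
\end{equation*}
where
\begin{equation*}
J_1^\epsilon=\int_{|z|>\sqrt\epsilon}\frac{H_1(z)\phi_2(z,e_2)}{|z|^{n+s}}\,dz,\qquad
J_2^\epsilon=\int_{|z|<1/\sqrt\epsilon}\frac{\phi_1(z,e_1)H_2(z)}{|z|^{n+s}}\,dz .
\end{equation*}
Here $M_1^\epsilon$ and $M_2^\epsilon$ are the same integrals with numerators $|z|^{m_1}|\phi_2|$ and $|\phi_1||z|^{m_2+1}$. Let $d=1-\theta_1-\theta_2$, so that $H_1H_2|z|^{-n-s}$ is homogeneous of degree $d-n$. There are three cases.
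\begin{itemize}[leftmargin=*]
\item If $d>0$, then $a_2=\theta_1$, $M_1^\epsilon=O(1)$ and $M_2^\epsilon=O(\epsilon^{-d/2})$. So $K_0=-J_1$, where $J_1=\lim J_1^\epsilon$.
\item If $d<0$, then $a_2=1-\theta_2$, $M_1^\epsilon=O(\epsilon^{d/2})$ and $M_2^\epsilon=O(1)$. So $K_0=J_2$, where $J_2=\lim J_2^\epsilon$.
\item If $d=0$, both $M_j^\epsilon$ are $O(|\log\epsilon|)$. The degree of $H_1H_2$ is $m_1+m_2+1=s$, which is odd. So $H_1H_2$ has zero spherical means, both limits $J_1,J_2$ exist, and $K_0=J_2-J_1$.
\end{itemize}
In all cases the convergence is uniform.

The Taylor polynomials in $\phi_1,\phi_2$ contribute to the numerators of $J_1,J_2$ only monomials of degree less than $s$, or of odd degree equal to $s$. The former are annihilated by $h$, and the latter have zero spherical means. Therefore
\begin{align*}
J_1&=\sum_{|\alpha|=m_1}\frac1{\alpha!}\,\partial^\alpha\Phi_1(-e_1)\,[(z^\alpha h)*\Phi_2](e_2)&&(d\ge0),\\
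J_2&=\sum_{|\beta|=m_2+1}\frac1{\beta!}\,[(z^\beta h)*\Phi_1](e_1)\,\partial^\beta\Phi_2(-e_2)&&(d\le0).
\end{align*}
As functions of $e_1$, these have parities $(-1)^{m_1}$ and $(-1)^{m_2+1}$. When $d=0$ the parities are opposite, so $J_1$ and $J_2$ cannot cancel each other. It remains to see that neither vanishes identically.

In the sum for $J_1$, the first factors are homogeneous distributions of degree $\theta_1-n$ and the second factors have degree $-n-\theta_1$. These degrees are not integers, so the distributions are determined by their restrictions to the sphere. If $J_1\equiv0$, the corresponding sum of tensor products is therefore the zero distribution on $\R^n\times\R^n$. But for $\xi,\zeta\ne0$ its Fourier transform is a nonzero multiple of
\begin{equation*}
|\xi|^{-s_1}|\zeta|^{-s_2}\sum_{|\alpha|=m_1}\frac{\xi^\alpha}{\alpha!}\,\partial^\alpha|\zeta|^s ,
\end{equation*}
which equals $\binom s{m_1}\ne0$ at $\xi=\zeta$. For $J_2$ the degrees are $1-\theta_2-n$ and $\theta_2-1-n$, and the same argument leads to $\binom s{m_2+1}\ne0$. \qed

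\begin{thebibliography}{99}

\bibitem{AJ} K.~F. Andersen and R.~T. John, Weighted inequalities for vector-valued maximal functions and singular integrals, \emph{Studia Math.} 69 (1980), 19--31.

\bibitem{CN} D.~Cruz-Uribe and V.~Naibo, Kato--Ponce inequalities on weighted and variable Lebesgue spaces, \emph{Differential Integral Equations} 29 (2016), 801--836.

\bibitem{DA} P.~D'Ancona, A short proof of commutator estimates, \emph{J. Fourier Anal. Appl.} 25 (2019); arXiv:1709.01294.

\bibitem{Dor} J.~R. Dorronsoro, A characterization of potential spaces, \emph{Proc. Amer. Math. Soc.} 95 (1985), 21--31.

\bibitem{Do} S.~Douglas, Kato--Ponce inequality with $A_{\vec P}$ weights, \emph{Collect. Math.}

\bibitem{GS} I.~M. Gel'fand and G.~E. Shilov, \emph{Generalized functions, Vol.~1}, Academic Press, 1964.

\bibitem{Gr} L.~Grafakos, \emph{Classical Fourier analysis}, 3rd ed., Springer, 2014.

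\bibitem{GO} L.~Grafakos and S.~Oh, The Kato--Ponce inequality, \emph{Comm. Partial Differential Equations} 39 (2014), 1128--1157.

\bibitem{KP} T.~Kato and G.~Ponce, Commutator estimates and the Euler and Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} 41 (1988), 891--907.

\bibitem{KPV} C.~E. Kenig, G.~Ponce and L.~Vega, Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle, \emph{Comm. Pure Appl. Math.} 46 (1993), 527--620.

\bibitem{LLO} A.~K. Lerner, E.~Lorist and S.~Ombrosi, Operator-free sparse domination, \emph{Forum Math. Sigma} 10 (2022), e15.

\bibitem{LOPTT} A.~K. Lerner, S.~Ombrosi, C.~P\'erez, R.~H. Torres and R.~Trujillo-Gonz\'alez, New maximal functions and multiple weights for the multilinear Calder\'on--Zygmund theory, \emph{Adv. Math.} 220 (2009), 1222--1264.

\bibitem{Li} D.~Li, On Kato--Ponce and fractional Leibniz, \emph{Rev. Mat. Iberoam.} 35 (2019), 23--100.

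\bibitem{LW} E.~Lorist and C.~Wagenaar, The two-weight fractional Poincar\'e--Sobolev sandwich, arXiv:2604.08416.

\bibitem{MW} B.~Muckenhoupt and R.~L. Wheeden, Weighted norm inequalities for fractional integrals, \emph{Trans. Amer. Math. Soc.} 192 (1974), 261--274.

\bibitem{NT} V.~Naibo and A.~Thomson, Coifman--Meyer multipliers: Leibniz-type rules and applications to scattering of solutions to PDEs, \emph{Trans. Amer. Math. Soc.} 372 (2019); arXiv:1904.03089.

\bibitem{OW} S.~Oh and X.~Wu, The Kato--Ponce inequality with polynomial weights, arXiv:2108.10412.

\bibitem{Str} R.~S. Strichartz, Multipliers on fractional Sobolev spaces, \emph{J. Math. Mech.} 16 (1967), 1031--1060.

\bibitem{ST} J.-O. Str\"omberg and A.~Torchinsky, \emph{Weighted Hardy spaces}, Lecture Notes in Math. 1381, Springer, 1989.

\end{thebibliography}

\end{document}
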